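\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Essential Normality of Compressed Shifts via Agler Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{model spaces, bidisk, compressed shift, Agler decomposition, essential normality, Hankel operators}

\begin{abstract}
We determine the scalar and matrix-valued inner functions on the bidisk for which the compressed shift $S_{z_1}$ is essentially normal. For scalar functions, we also characterize hyponormality of $S_{z_1}$ and membership of $[S_{z_1}^*,S_{z_1}]$ in each Schatten class. We show that the eigenvalues of this commutator can form any nonincreasing null sequence in $[0,1]$. In particular, a compact commutator need not have finite rank, which answers a question of Bickel and Liaw. Their conjecture on the rank in the matrix case is disproved and replaced by a criterion with sharp bounds.
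\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Theta$ be an $N\times N$ inner function on $\D^2$, that is, a bounded holomorphic matrix function that is unitary almost everywhere on $\T^2$. When $N=1$, we write $\theta$ for $\Theta$. Set
\[
\HH=H^2(\D^2)\otimes\C^N,\qquad \K_\Theta=\HH\ominus\Theta\HH,\qquad S_{z_j}=P_\Theta T_{z_j}|_{\K_\Theta},
\]
where $P_\Theta$ is the projection onto $\K_\Theta$. This paper concerns the self-commutator
\[
C_\Theta=[S_{z_1}^*,S_{z_1}]=S_{z_1}^*S_{z_1}-S_{z_1}S_{z_1}^* .
\]
The operator $S_{z_1}$ is \emph{essentially normal} if $C_\Theta$ is compact, and \emph{hyponormal} if $C_\Theta\ge0$.

Guo and Wang \cite{GW} proved that $S_{z_1}$ and $S_{z_2}$ are both essentially normal on $\K_\theta$ exactly when $\theta$ is rational of degree at most $(1,1)$. Bickel and Liaw \cite{BL} separated the two operators and showed that $\rank C_\theta=n$ exactly when $\theta$ is rational of degree $(1,n)$ or $(0,n)$. They asked whether a compact $C_\theta$ must have finite rank, and verified this for products of one variable functions. In \cite{BL2}, they obtained partial results for matrix functions and conjectured that $\rank C_\Theta=n$ if and only if $\deg_1\Theta\le1$ and $\deg_2\det\Theta=n$. Here $\deg_j$ is the largest degree in $z_j$ of an entry.

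Later work on $S_{z_1}$ has treated numerical ranges \cite{BG}, reducing subspaces \cite{ZYL,LYZ} and spectra \cite{LYZ}. For quotients by polynomial ideals, essential normality of the pair $(S_{z_1},S_{z_2})$ was recently characterized by Guo, Wang and Zhu \cite{GWZ}. We know of no earlier result that decides when $C_\theta$ alone is compact for a general inner function.

\subsection{Main Idea}
Like \cite{BL}, we start from the canonical Agler decomposition $\K_\Theta=\Sp_1^{max}\oplus\Sp_2^{min}$ of Ball, Sadosky and Vinnikov \cite{BSV}; see also \cite{BK}. It yields a realization
\[
\Theta=a+z_1g(I-z_1\Phi)^{-1}h,\qquad U=\begin{bmatrix}a&g\\ h&\Phi\end{bmatrix},
\]
in which $U$ is an inner function of $z_2$ alone. Realizations with one variable as a parameter go back to Kummert \cite{Ku}, and for rational $\theta$, the operator $T_\Phi$ is essentially the Toeplitz model of Bickel and Gorkin \cite{BG}. Our main observation is that $C_\Theta$ consists of one Toeplitz operator, which vanishes whenever $C_\Theta$ is compact, and of Hankel operators built from $a$, $g$ and $h$. The fourth entry $\Phi$ need not be regular, and this leaves room for nonrational examples.

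\subsection{Outline of Paper}
Write $\Theta=\sum_{j\ge0}\Theta_j(z_2)z_1^j$, and let $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the Hilbert--Schmidt and trace norms of a matrix. Our results involve the condition
\begin{equation}\label{N}
\|\Theta_1\|_2=\|I-\Theta_0^*\Theta_0\|_2\quad\text{a.e. on }\T. \tag{N}
\end{equation}
For scalar functions, it reads $|\theta_1|=1-|\theta_0|^2$.

Section \ref{s:example} gives an explicit negative answer to the question from \cite{BL}. In Section \ref{s:general}, we prove the general criterion.

\begin{theorem}\label{t:main}
Let $\Theta$ be an $N\times N$ inner function on $\D^2$.
\begin{itemize}
\item[(a)] $S_{z_1}$ is essentially normal if and only if \eqref{N} holds and the entries of $\Theta_0$ and $\Theta_1$ belong to $\VMOA$.
\item[(b)] $C_\Theta$ has finite rank if and only if \eqref{N} holds and $\Theta$ is rational. In that case,
\[
n\le\rank C_\Theta\le 3n,\qquad n=\deg_2\det\Theta .
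\]
Both bounds are attained for every $n$ and every $N\ge2$.
\end{itemize}
\end{theorem}

The same section contains a criterion for every ideal of compact operators (Theorem \ref{t:ideal}), counterexamples to both implications of the conjecture in \cite{BL2}, and the answer in three or more variables (Proposition \ref{p:polydisk}).

Section \ref{s:scalar} specializes to scalar functions. We consider those of the form
\begin{equation}\label{LF}
\theta(z)=\frac{a(z_2)+z_1u(z_2)}{1+z_1b(z_2)},\qquad u\text{ inner},\quad a,b\in H^\infty,\quad \|a\|_\infty\le1,\quad b=\bar au\text{ on }\T .
\end{equation}
For $0<q<\infty$, let $\mathfrak S_q$ be the Schatten class. Let $\mathcal B_q$ be the Besov space of holomorphic $f$ with $\int_\D|f^{(k)}(w)|^q(1-|w|)^{kq-2}\,dA(w)<\infty$, where $k$ is any integer greater than $1/q$.

\begin{theorem}\label{t:scalar}
Let $\theta$ be a scalar inner function on $\D^2$. Factor $\theta_1=gh$, where $h$ is outer and $|h|^2=|\theta_1|$ on $\T$; if $\theta_1=0$, take $g=h=0$.
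\begin{itemize}
\item[(a)] $S_{z_1}$ is hyponormal if and only if \eqref{N} holds, if and only if $\theta$ has the form \eqref{LF}.
\item[(b)] $S_{z_1}$ is essentially normal if and only if $\theta$ has the form \eqref{LF} with
\[
\lim_{|w|\to1}\max\big(|a(w)|,|u(w)|\big)=1 .
\]
\item[(c)] For $0<p<\infty$, we have $C_\theta\in\mathfrak S_p$ if and only if \eqref{N} holds and $\theta_0,g\in\mathcal B_{2p}$. Whenever \eqref{N} holds,
\[
\tr C_\theta=\frac1\pi\int_\D\big(|\theta_0'|^2+|g'|^2+|h'|^2\big)\,dA\in[0,\infty].
\]
\end{itemize}
\end{theorem}

Thus a compact $C_\theta$ satisfies $0\le C_\theta\le I$. Section \ref{s:inverse} shows that its eigenvalues obey no other restriction. In particular, no rate of decay forces finite rank.

\begin{theorem}\label{t:inverse}
Let $1\ge\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\lambda_n\to0$. There is a scalar inner function $\theta$ on $\D^2$ such that $C_\theta$ is compact and its nonzero eigenvalues, counted with multiplicity, are exactly the nonzero $\lambda_n$.
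\end{theorem}

\section{A First Example}\label{s:example}

\subsection{Toeplitz and Hankel operators}
One variable functions are functions of $z_2$, which we also call $w$. Thus $H^2(\C^N)\subset\HH$. Let $P_+$ and $P_-$ be the projections of $L^2(\T)$ onto $H^2$ and its orthogonal complement. For a bounded scalar or operator function $F$ on $\T$, put $T_Fx=P_+(Fx)$ and $H_Fx=P_-(Fx)$ for $x\in H^2$. Then
\begin{equation}\label{e:TH}
T_{FF^*}-T_FT_F^*=H_{F^*}^*H_{F^*},\qquad\text{and}\qquad H_{GF}=H_GT_F\ \text{ if $F$ is holomorphic.}
\end{equation}

We use the following classical facts, which can be found in \cite{Pe} and apply entrywise to matrix symbols. Let $\varphi\in L^\infty$ and $f\in H^\infty$.
\begin{itemize}
\item (Nehari) $\|H_\varphi\|=\min\{\|\phi\|_\infty:\phi-\varphi\in H^\infty\}$.
\item (Kronecker) $H_{\bar f}$ has finite rank if and only if $f$ is rational.
\item (Hartman) $H_\varphi$ is compact if $\varphi$ is continuous, and $H_{\bar f}$ is compact if and only if $f\in\VMOA$.
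\item (Peller, Semmes) For $0<q<\infty$, we have $H_{\bar f}\in\mathfrak S_q$ if and only if $f\in\mathcal B_q$. Also $\tr H_{\bar f}^*H_{\bar f}=\frac1\pi\int_\D|f'|^2dA$.
\end{itemize}
If $\mu_w$ is harmonic measure at $w$, then $f\in\VMOA$ means that
\[
\int|f-f(w)|^2d\mu_w=\int|f|^2d\mu_w-|f(w)|^2\longrightarrow0\quad\text{as }|w|\to1 .
\]
It follows that $\VMOA\cap H^\infty$ is an algebra.

The next lemma is a standard computation of defect operators; compare \cite[Lemma 3.1]{BL}.

\begin{lemma}\label{l:AB}
Define $A,B:H^2(\C^N)\to\K_\Theta$ by $Ak=P_\Theta k$ and $Bk=T_{z_1}^*(\Theta k)$. Then $A^*f=f(0,\cdot)$, $Ak=k-\Theta T_{\Theta_0}^*k$, and $C_\Theta=AA^*-BB^*$. Moreover,
\[
A^*A=I-T_{\Theta_0}T_{\Theta_0}^*,\qquad A^*B=T_{\Theta_1},\qquad B^*B=I-T_{\Theta_0}^*T_{\Theta_0}.
\]
\end{lemma}

\begin{proof}
Since $\Theta k\perp z_1\Theta\HH$, we have $Bk\in\K_\Theta$. The formulas for $A^*$ and $A$ are immediate. The last three identities follow from them and from $\|Bk\|^2=\|k\|^2-\|\Theta_0k\|^2$.

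Let $f\in\K_\Theta$. As $S_{z_1}^*f=T_{z_1}^*f$, we have $\|f\|^2-\|S_{z_1}^*f\|^2=\|A^*f\|^2$. Also $z_1f\perp z_1\Theta\HH$ and $\langle z_1f,\Theta k\rangle=\langle f,Bk\rangle$, so the projection of $z_1f$ onto $\Theta\HH$ is $\Theta B^*f$. Hence $\|f\|^2-\|S_{z_1}f\|^2=\|B^*f\|^2$. Subtracting gives the formula for $C_\Theta$.
\end{proof}

\subsection{Linear fractional inner functions}
For a one variable inner function $u$, let $P_u$ be the projection onto $K_u=H^2\ominus uH^2$. The \emph{nonzero part} of a self-adjoint operator is its restriction to the orthogonal complement of its kernel.

\begin{proposition}\label{p:LF}
Every $\theta$ of the form \eqref{LF} is inner and satisfies $C_\theta=AP_uA^*\ge0$. The nonzero part of $C_\theta$ is unitarily equivalent to that of
\[
D=P_u(I-T_aT_a^*)|_{K_u},
\]
and $D$ is antiunitarily equivalent to $(I-H_{\bar b}^*H_{\bar b})|_{K_u}$. If $a$ is not inner, then $D$ is injective.
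\end{proposition}

\begin{proof}
For $z_1\in\D$, the function $\theta(z_1,\cdot)$ is in $H^\infty$, and on $\T$,
\[
|1+z_1b|^2-|a+z_1u|^2=(1-|a|^2)(1-|z_1|^2)\ge0 .
\]
So $|\theta|\le1$. We have $\theta_0=a$ and $|\theta_j|=(1-|a|^2)|a|^{j-1}$ on $\T$ for $j\ge1$, so $\sum|\theta_j|^2=1$ a.e. Thus $\theta$ has norm one in $H^2(\D^2)$, and is therefore inner.

Since $T_a^*(uk)=bk$ for $k\in H^2$,
\[
A(uk)=(u-\theta b)k=\frac{u-ab}{1+z_1b}\,k=\frac{\theta-a}{z_1}\,k=Bk .
\]
Hence $C_\theta=A(I-T_uT_u^*)A^*=XX^*$, where $X=A|_{K_u}$, while $X^*X=D$. This gives the first equivalence.

The map $\kappa f=u\bar w\bar f$ is an antiunitary involution of $K_u$, and
\[
\|T_a^*\kappa f\|=\|P_+(b\bar w\bar f)\|=\|H_{\bar b}f\| .
\]
As $H_{\bar b}$ vanishes on $uH^2$, this gives the second equivalence. Finally, if $Df=0$ and $f\ne0$, then $\|P_+(\bar af)\|=\|f\|$, which forces $|a|=1$ a.e.
\end{proof}

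\subsection{A compact commutator of infinite rank}

\begin{proposition}
Let $\psi(w)=\exp\big(-\frac{1+w}{1-w}\big)$. The function
\[
\theta(z)=\frac{1+z_2+2z_1z_2\psi(z_2)}{2+z_1(1+z_2)\psi(z_2)}
\]
is inner, and $C_\theta$ is compact and has infinite rank.
\end{proposition}

\begin{proof}
This is \eqref{LF} with $a=(1+w)/2$, $u=w\psi$ and $b=a\psi$. The operator $D$ is injective on the infinite dimensional space $K_u$, so the rank is infinite. By the parallelogram law,
\[
\langle Df,f\rangle=\|f\|^2-\tfrac14\|f+T_w^*f\|^2=\tfrac14\|f-T_w^*f\|^2+\tfrac12|f(0)|^2 .
\]
The function $\varphi=(1-\bar w)u$ is continuous on $\T$. For $f\in K_u$, we have $\bar uf\perp H^2$, and so $f-T_w^*f=P_+(\varphi\bar uf)=H_{\bar\varphi}^*(\bar uf)$. By Hartman's theorem, $D$ is compact.
\end{proof}

\section{Essential Normality for General Inner Functions --- The Proof of Theorem \ref{t:main}}\label{s:general}

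\subsection{Auxiliary results}
Let $\Sp_2\subset\K_\Theta$ be the closed span of the functions $T_{z_1}^{*j}(\Theta k)$, for $j\ge1$ and $k\in H^2(\C^N)$, and let $\Sp_1=\K_\Theta\ominus\Sp_2$. The space $\Sp_2$ is invariant under $T_{z_2}$ and $T_{z_1}^*$. Since $\Sp_2\oplus\Theta\HH$ is invariant under $T_{z_1}^*$, the space $\Sp_1$ is invariant under $T_{z_1}$. Every $T_{z_1}$-invariant subspace of $\K_\Theta$ is orthogonal to $\Sp_2$, so $(\Sp_1,\Sp_2)$ is the canonical pair $(\Sp_1^{max},\Sp_2^{min})$.

Put $\E_j=\Sp_j\ominus z_j\Sp_j$. By the Wold decomposition, we identify $\Sp_2$ with $H^2(\E_2)$. We write $\Lambda f=(f(0,\cdot),T_{z_1}^*f)$; this map is unitary from $\HH$ onto $H^2(\C^N)\oplus\HH$.

\begin{lemma}\label{l:U}
There is a bounded holomorphic function $U=\left[\begin{smallmatrix}a&g\\ h&\Phi\end{smallmatrix}\right]$ on $\D$, whose boundary values are a.e.\ unitary operators on $\C^N\oplus\E_2$, such that
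\[
a=\Theta_0,\qquad A^*|_{\Sp_2}=T_g,\qquad B=T_h,\qquad T_{z_1}^*|_{\Sp_2}=T_\Phi .
\]
Consequently, $\Theta_1=gh$ and
\begin{equation}\label{e:real}
\Theta=a+z_1g(I-z_1\Phi)^{-1}h .
\end{equation}
Moreover, $\Lambda$ maps $\E_1$ onto $K_U=H^2(\C^N\oplus\E_2)\ominus UH^2(\C^N\oplus\E_2)$.
\end{lemma}

\begin{proof}
The map $(k,x)\mapsto\Lambda(\Theta k+x)$ is an isometry of $H^2(\C^N)\oplus\Sp_2$ into itself, and it commutes with multiplication by $z_2$. It therefore equals $T_U$ for a bounded holomorphic $U$ with isometric boundary values. Its entries are as stated. Since $\Theta_jk=A^*T_{z_1}^{*(j-1)}Bk=g\Phi^{j-1}hk$ for $j\ge1$, we obtain \eqref{e:real}.

Removing $z_1\Sp_1\oplus z_1\Theta\HH$ from each of the decompositions $\HH=\Sp_1\oplus\Sp_2\oplus\Theta\HH$ and $\HH=H^2(\C^N)\oplus z_1\HH$ gives
\[
\E_1\oplus\Theta H^2(\C^N)\oplus\Sp_2=H^2(\C^N)\oplus z_1\Sp_2 .
\]
Applying $\Lambda$ shows that $\Lambda\E_1=K_U$.

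To see that $U$ is unitary a.e., let $\mathcal L$ and $\widetilde\Sp_2=L^2(\E_2)$ be the closures in $L^2(\T^2;\C^N)$ of $\bigcup_n z_2^{-n}\HH$ and $\bigcup_n z_2^{-n}\Sp_2$. Then $\widetilde\Sp_2\perp\Theta\mathcal L$, because $\Theta k\perp z_1\Theta\mathcal L$ for $k\in L^2(\C^N)$. If $f\in\mathcal L$ is orthogonal to both of these spaces, then $f\perp z_1^j\Theta k$ for all $j\in\mathbb Z$ and $k\in L^2(\C^N)$. As $\Theta$ is unitary a.e., $f=0$. Thus $\mathcal L=\widetilde\Sp_2\oplus\Theta\mathcal L$, and
\[
\Theta L^2(\C^N)\oplus\widetilde\Sp_2=\mathcal L\ominus z_1\Theta\mathcal L=L^2(\C^N)\oplus z_1\widetilde\Sp_2 .
\]
This says that multiplication by $U$ maps $L^2(\C^N\oplus\E_2)$ onto itself.
\end{proof}

\begin{proposition}\label{p:block}
Let $R=A^*|_{\E_1}$. The operator $C_\Theta$ vanishes on $z_1\Sp_1$, and on $\E_1\oplus\Sp_2$ it is given by
\begin{equation}\label{e:block}
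\begin{bmatrix}R^*R&R^*T_g\\ T_g^*R&T_{g^*g-hh^*}+H_{h^*}^*H_{h^*}\end{bmatrix}.
\end{equation}
Furthermore, $R$ is injective and $RR^*=H_{a^*}^*H_{a^*}+H_{g^*}^*H_{g^*}$.
\end{proposition}

\begin{proof}
The operator $A^*$ vanishes on $z_1\Sp_1$, and $B^*$ vanishes on $\Sp_1$. Lemmas \ref{l:AB} and \ref{l:U} give \eqref{e:block} with lower right entry $T_g^*T_g-T_hT_h^*$, which we rewrite using \eqref{e:TH}.

Under $\Lambda$, the operator $R$ becomes the projection of $K_U$ onto the first coordinate. So $RR^*$ is the upper left entry of $I-T_UT_U^*$, namely $I-T_aT_a^*-T_gT_g^*$. Since $aa^*+gg^*=I$ on $\T$, the formula for $RR^*$ follows from \eqref{e:TH}.

For injectivity we argue as in \cite{BL}. If $f\in\E_1$ and $Rf=0$, then $f=z_1f'$ with $z_1^jf'\in\K_\Theta$ for all $j\ge0$. So $f'\in\Sp_1$, and $f\in\E_1\cap z_1\Sp_1=\{0\}$.
\end{proof}

\begin{lemma}\label{l:N}
Condition \eqref{N} holds if and only if $g^*g=hh^*$ a.e.\ on $\T$. It holds whenever $C_\Theta$ is compact or positive, and it implies that $\dim\E_2\le N$.
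\end{lemma}

\begin{proof}
Let $F=g^*g-hh^*$. On $\T$, we have $gg^*=I-aa^*$ and $h^*h=I-a^*a$, and these two matrices have the same eigenvalues. Hence $\tr F=0$ and
\[
\|F\|_2^2=\|gg^*\|_2^2+\|h^*h\|_2^2-2\|gh\|_2^2=2\big(\|I-\Theta_0^*\Theta_0\|_2^2-\|\Theta_1\|_2^2\big).
\]
This proves the first statement.

For $x\in H^2(\E_2)$, the vectors $w^nx$ tend weakly to $0$, while $\|H_{h^*}w^nx\|\to0$ and $\|T_Fw^nx\|\to\|Fx\|$. If $C_\Theta$ is compact, then \eqref{e:block} gives $Fx=0$ for all $x$, so $F=0$. If $C_\Theta\ge0$, then $\langle Fx,x\rangle=\lim_n\langle C_\Theta w^nx,w^nx\rangle\ge0$. So $F\ge0$ a.e., and $\tr F=0$ again gives $F=0$.

Now assume $F=0$. Then $I-\Phi^*\Phi=g^*g=hh^*=I-\Phi\Phi^*$, so $\Phi(t)$ is normal for a.e.\ $t\in\T$. For $e\in\E_2$, the sequence $\|\Phi(t)^je\|$ is nonincreasing, and its $L^2(\T)$ norm $\|T_{z_1}^{*j}e\|$ tends to $0$. Since $\E_2$ is separable, $\Phi(t)^j\to0$ strongly for a.e.\ $t$. For a normal contraction, this implies that $I-\Phi(t)^*\Phi(t)$ is injective. Hence $g(t):\E_2\to\C^N$ is injective.
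\end{proof}

Membership in an ideal of compact operators depends only on singular values, so it makes sense for operators between different spaces.

\begin{theorem}\label{t:ideal}
Let $\mathcal I$ be a two-sided ideal of compact operators. Then $C_\Theta\in\mathcal I$ if and only if \eqref{N} holds and the operators
\[
H_{a^*}^*H_{a^*},\qquad H_{g^*}^*H_{g^*},\qquad H_{h^*}^*H_{h^*},\qquad H_{a^*g},\qquad H_{g^*g}
\]
belong to $\mathcal I$. If $C_\Theta\ge0$, the last two may be omitted.
\end{theorem}

\begin{proof}
By Lemma \ref{l:N}, we may assume \eqref{N}, so that the Toeplitz term in \eqref{e:block} vanishes. A block operator lies in $\mathcal I$ exactly when its entries do, and a sum of positive operators lies in $\mathcal I$ exactly when each summand does. The diagonal entries of \eqref{e:block} therefore account for the first three operators. The off-diagonal entries account for the last two, since
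\[
\|R^*T_gx\|^2=\|H_{a^*g}x\|^2+\|H_{g^*g}x\|^2 .
\]
Finally, a positive $2\times2$ block operator is at most twice its diagonal part.
\end{proof}

\subsection{The proof of Theorem \ref{t:main}}

\begin{proof}[Proof of part (a)]
By Lemma \ref{l:N}, we may assume \eqref{N}. Then $U$ is a matrix function. Since $H_{a^*g}=H_{a^*}T_g$ and $H_{g^*g}=H_{g^*}T_g$, Theorem \ref{t:ideal} and Hartman's theorem show that
\begin{equation}\label{e:agh}
C_\Theta\text{ is compact}\iff a,g,h\in\VMOA .
\end{equation}
If this holds, then $\Theta_0=a$ and $\Theta_1=gh$ are in $\VMOA$.

Conversely, suppose $\Theta_0,\Theta_1\in\VMOA$. On $\T$, we have $\Theta_1^*\Theta_1=h^*(g^*g)h=(h^*h)^2$, so $\|\Theta_1\|_1=\|h\|_2^2=\|g\|_2^2$. In $\D$, we have $2\|\Theta_1(w)\|_1\le\|g(w)\|_2^2+\|h(w)\|_2^2$. Therefore
\begin{align*}
\int\big(\|g-g(w)\|_2^2+\|h-h(w)\|_2^2\big)\,d\mu_w
&\le2\int\|\Theta_1\|_1\,d\mu_w-2\|\Theta_1(w)\|_1\\
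&\le2\int\|\Theta_1-\Theta_1(w)\|_1\,d\mu_w .
\end{align*}
The right side tends to $0$ as $|w|\to1$. So $g,h\in\VMOA$, and \eqref{e:agh} applies.
\end{proof}

\begin{proof}[Proof of part (b)]
Again we may assume \eqref{N}. Since $H_{U^*}^*H_{U^*}=I-T_UT_U^*$ and $R$ is injective,
\[
\rank H_{U^*}=\dim K_U=\dim\E_1=\rank R^*R\le\rank C_\Theta .
\]
If $C_\Theta$ has finite rank, then $U$ is rational by Kronecker's theorem, and $\Theta$ is rational by \eqref{e:real}.

Conversely, let $\Theta$ be rational. Bickel and Knese \cite[Theorem 1.8]{BK} proved that for rational matrix inner functions, $\dim(\Sp_1^{max}\ominus z_1\Sp_1^{max})=\deg_2\det\Theta$. So $\dim\E_1=n$, which gives the lower bound. The first row and first column of \eqref{e:block} contribute at most $2n$ to the rank. The remaining entry has rank at most $n$, because $H_{h^*}$ is a block of $H_{U^*}$.

The lower bound is attained by $\diag(z_2^n,1,\dots,1)$. For the upper bound, let $0<\alpha\le1$, put $\beta=\sqrt{1-\alpha^2}$, and define
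\begin{equation}\label{e:ex}
\Theta=\Delta(z_1)W(z_2),\qquad
\Delta=\begin{bmatrix}z_1&0\\0&\frac{z_1-\alpha}{1-\alpha z_1}\end{bmatrix},\qquad
W=\frac1{\sqrt2}\begin{bmatrix}z_2&1\\ z_2&-1\end{bmatrix}.
\end{equation}
Here $n=1$. The one variable model space of $W$ is spanned by $e=(1,1)^T/\sqrt2$. The model space $K_\Delta$ has orthonormal basis $(1,0)^T$ and $(0,\beta/(1-\alpha z_1))^T$, the second vector being absent when $\alpha=1$. In this basis, the compressed shift on $K_\Delta$ is $M=\diag(0,\alpha)$, and $x=T_{z_1}^*\Delta e$ has coordinates $(1,\beta)/\sqrt2$.

The space $\K_\Theta$ is the orthogonal sum of $K_\Delta\otimes H^2$ and the closed span of the vectors $z_1^j\Delta e$, $j\ge0$. On the second summand, $S_{z_1}$ is the shift. On the first,
\[
S_{z_1}(yz_2^j)=(My)z_2^j+\delta_{j0}\langle y,x\rangle\Delta e,\qquad y\in K_\Delta .
\]
Since $M$ is normal, $C_\Theta$ vanishes on the orthogonal complement of $K_\Delta\oplus\C\Delta e$. On that space it equals
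\[
\begin{bmatrix}xx^*&-Mx\\-(Mx)^*&1-\|x\|^2\end{bmatrix}.
\]
For $\alpha<1$, this $3\times3$ matrix has determinant $-\alpha^2\beta^2/4$, so $\rank C_\Theta=3$. Replacing $z_2$ by $z_2^n$ replaces $S_{z_1}$ by a direct sum of $n$ copies of itself. Adding an identity block to $\Theta$ handles $N>2$.
\end{proof}

\subsection{The rank conjecture}
Both implications of the conjecture in \cite{BL2} fail. For $\alpha=1$, the function \eqref{e:ex} is the polynomial
\[
\Theta=\frac1{\sqrt2}\begin{bmatrix}z_1z_2&z_1\\-z_2&1\end{bmatrix}.
\]
It has $\deg_1\Theta=\deg_2\det\Theta=1$, but the nonzero part of $C_\Theta$ is $\diag(\frac12,\frac12)$, of rank two. For $\alpha<1$, the function $W(1)\Delta(z_1)W(1)^*$ has entries of degree two in $z_1$, but its compressed shift is unitarily equivalent to the normal operator $M\otimes I$.

For $\alpha<1$, the entries of \eqref{e:ex} have degree at most $(1,1)$ and $\rank C_\Theta=3$. So the estimate $\rank C_\Theta\le N\deg_2\Theta$, stated in \cite{BL2} for $\deg_1\Theta\le1$, cannot be read with entrywise degrees. Over a common denominator, this example has degree two in $z_1$.

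\subsection{More variables}
Das, Gorai and Sarkar \cite{DGS} showed that in $d\ge3$ variables, the full tuple of compressed shifts on a nontrivial $\K_\theta$ is not essentially normal. For a single shift, we have the following.

\begin{proposition}\label{p:polydisk}
Let $\Theta$ be an $N\times N$ inner function on $\D^d$, $d\ge3$. If $S_{z_1}$ is essentially normal on $\K_\Theta$, then $\Theta$ depends only on $z_1$, and $S_{z_1}$ is normal.
\end{proposition}

\begin{proof}
Lemma \ref{l:AB} and its proof remain valid when $H^2$ is the Hardy space in $z_2,\dots,z_d$. Put $X=[A\ \ B]$, $J=\diag(I,-I)$ and $G=X^*X$. Then $C_\Theta=XJX^*$, and $GJG=X^*C_\Theta X$ is compact. For a.e.\ $t\in\T^{d-2}$, the function $\Theta(\cdot,\cdot,t)$ is inner on $\D^2$. Let $C_t,X_t,G_t$ be the corresponding operators.

Regard $H^2(\D^{d-1})$ as a subspace of $L^2(\T^{d-2};H^2(\D))$, and extend operators on it by zero. Let $V$ be multiplication by $z_3\cdots z_d$. The projections onto $V^{-n}H^2(\D^{d-1})$ increase to $I$. Hence, for bounded $F$, the operators $V^{-n}T_FV^n$ converge strongly to multiplication by $t\mapsto T_{F(\cdot,t)}$. By Lemma \ref{l:AB}, $V^{-n}GJGV^n$ then converges strongly to multiplication by $G_tJG_t$. It also converges strongly to $0$, because $V^n\to0$ weakly and $GJG$ is compact. So for a.e.\ $t$, we have $C_t^3=X_tJ(G_tJG_t)JX_t^*=0$, and hence $C_t=0$.

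By Proposition \ref{p:block}, the space $\E_1$ of $\Theta(\cdot,\cdot,t)$ is trivial, so its function $U$ is constant. By \eqref{e:real}, $\Theta(\cdot,\cdot,t)$ does not depend on $z_2$. Therefore $\Theta$ does not depend on $z_2$, nor, by symmetry, on $z_3,\dots,z_d$. Now $C_\Theta$ is a tensor product with the identity on an infinite dimensional space, so it is compact only if it is zero.
\end{proof}

\section{Hyponormality and Schatten Classes --- The Proof of Theorem \ref{t:scalar}}\label{s:scalar}

\begin{proof}[Proof of part (a)]
The form \eqref{LF} implies hyponormality by Proposition \ref{p:LF}, and hyponormality implies \eqref{N} by Lemma \ref{l:N}. Assume \eqref{N}, so that $\dim\E_2\le1$. If $\E_2=\{0\}$, then $\theta=a$ is an inner function of $z_2$, and we take $u=a$ and $b=1$.

Otherwise, $U$ is a $2\times2$ inner function, and unitarity gives $\Phi=\bar a\det U$ on $\T$. Put $u=-\det U$ and $b=-\Phi$. Then $u$ is inner, $b=\bar au$ and $u=ab+gh$. By \eqref{e:real},
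\[
\theta=a+\frac{z_1gh}{1+z_1b}=\frac{a+z_1u}{1+z_1b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (b)]
By Lemma \ref{l:N} and part (a), we may assume that $\theta$ has the form \eqref{LF}. If $a$ is inner, then $u=ab$, $\theta=a$ and $|u|\le|a|$. In this case $C_\theta$ is a projection of rank $\dim K_a$, and both conditions say that $a$ is a finite Blaschke product.

Suppose $a$ is not inner. Then $\dim\E_2=1$, and $u$ is determined by $\theta_1=u(1-|a|^2)$, so $u=-\det U$. On $\T$, we have $|a|^2+|g|^2=|a|^2+|h|^2=1$. Hence $a,g,h\in\VMOA$ if and only if the norms of the first row and the first column of $U(w)$ both tend to $1$ as $|w|\to1$.

Let $Y$ be a $2\times2$ contraction. We claim that its first row and first column both have norm $1$ if and only if $\max(|Y_{11}|,|\det Y|)=1$. Sufficiency is clear. For necessity, note that the unit vectors $e_1$ and $Y^*e_1$ both lie in $\ker(I-Y^*Y)$. If they are independent, $Y$ is unitary. If not, $|Y_{11}|=1$.

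Since the $2\times2$ contractions form a compact set, the claim shows that $a,g,h\in\VMOA$ if and only if $\max(|a(w)|,|u(w)|)\to1$. Now apply \eqref{e:agh}.
\end{proof}

\begin{proof}[Proof of part (c)]
We may assume \eqref{N}, so that $C_\theta\ge0$. We first check that the entries $g,h$ of $U$ agree, up to unimodular constants, with the functions in the theorem. This is trivial if $\E_2=\{0\}$. Otherwise, $gh=\theta_1$ and $|g|=|h|$ on $\T$. By the definition of $\Sp_2$, the spaces $\Phi^jhH^2\subset hH^2$ together span a dense subspace of $H^2$, so $h$ is outer.

It follows that $g=\omega h$ for an inner function $\omega$, and so $H_{\bar h}=H_{\bar g}T_\omega$. By Theorem \ref{t:ideal}, $C_\theta\in\mathfrak S_p$ if and only if $H_{\bar a},H_{\bar g}\in\mathfrak S_{2p}$. By the theorem of Peller and Semmes, this means $a,g\in\mathcal B_{2p}$. Finally, Proposition \ref{p:block} gives
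\[
\tr C_\theta=\tr H_{\bar a}^*H_{\bar a}+\tr H_{\bar g}^*H_{\bar g}+\tr H_{\bar h}^*H_{\bar h},
\]
which is the stated formula.
\end{proof}

\section{Commutators with Prescribed Eigenvalues --- The Proof of Theorem \ref{t:inverse}}\label{s:inverse}

By Proposition \ref{p:LF}, we need a function $b$ for which $H_{\bar b}$ has prescribed singular values. Inverse problems of this kind have been studied thoroughly; see \cite{MPT,GG,Pe}. Here we have the additional constraint that the \emph{holomorphic} function $b$ satisfy $\|b\|_\infty\le1$, while the singular values tend to $1$. We meet it by adding one singular value at a time.

\subsection{Auxiliary results}
The two lemmas below are classical in substance. The first is the Khrushchev--Peller comparison of $H_v$ and $H_{\bar v}$, and the second is a case of the Adamyan--Arov--Krein parametrization of symbols; see \cite{Pe}. Related uses of unimodular symbols appear in Glover's work on Hankel norm approximation \cite{Gl}.

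Call $v$ \emph{all-pass} if it is rational and unimodular on $\T$. If $v$ has winding number $m$, then $T_v$ has index $-m$, and $T_v$ is injective exactly when $m\ge0$.

\begin{lemma}\label{l:vv}
Let $v$ be all-pass with winding number $m\ge0$. The nonzero singular values of $H_{\bar v}$ are those of $H_v$, together with $m$ additional copies of $1$.
\end{lemma}

\begin{proof}
We have $H_{\bar v}^*H_{\bar v}=I-T_vT_v^*$ and $H_v^*H_v=I-T_v^*T_v$. Since $T_v$ is injective with $m$-dimensional cokernel, $T_vT_v^*$ is unitarily equivalent to $T_v^*T_v\oplus0_{\C^m}$.
\end{proof}

\begin{lemma}\label{l:AAK}
Let $v$ be all-pass with winding number $0$. For each finite Blaschke product $\psi$, unimodular constants included, there is an all-pass function $v_\psi$ with winding number $\deg\psi$ such that
\[
v_\psi-v\in H^\infty\qquad\text{and}\qquad|v_\psi-v|\le c\,|1-\psi|\ \text{ on }\T ,
\]
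where $c$ depends only on $v$. For fixed $\zeta\in\T$, the value $v_\psi(\zeta)$ covers $\T$ as $\psi$ runs through the constants.
\end{lemma}

\begin{proof}
As $v$ is a quotient of two Blaschke products of equal degree, we can write $v=k/\bar k$ on $\T$, with $k$ rational and free of zeros and poles in $\overline\D$. Let $F$ be a rational function without poles in $\overline\D$ such that $\operatorname{Re}F=|k|^2$ on $\T$. Then $|F-1|<|F+1|$ on $\overline\D$. So $E=(F+1)-\psi(F-1)$ is bounded away from zero on $\overline\D$, uniformly in $\psi$. Define
\[
v_\psi=v-\frac{2k^2(1-\psi)}{E}.
\]
The two displayed properties are clear. On $\T$, we have $2k^2=v(F+\bar F)$, so
\[
v_\psi=v\,\frac{\psi(\bar F+1)-(\bar F-1)}{(F+1)-\psi(F-1)}=v\psi\frac{\bar E}{E}.
\]
Thus $v_\psi$ is all-pass with winding number $\deg\psi$. At $\zeta$, the middle expression is a nonconstant M\"obius function of $\psi$ that preserves $\T$.
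\end{proof}

\begin{proposition}\label{p:step}
Let $b\in H^\infty$ be rational with $\|b\|_\infty<1$. Let $\|H_{\bar b}\|<s<1$ and $m\ge1$. Then there are rational functions $b^{(r)}\in H^\infty$, defined for $r<1$ close to $1$, such that:
\begin{itemize}
\item[(i)] $\|b^{(r)}\|_\infty<1$, and as $r\to1$, $b^{(r)}$ converges in $H^2$ to $b$ plus a constant;
\item[(ii)] the Hankel operator with symbol $\overline{b^{(r)}}$ has the same nonzero singular values as $H_{\bar b}$, together with $m$ copies of $s$.
\end{itemize}
\end{proposition}

\begin{proof}
Adding a constant to $b$ does not change $H_{\bar b}$. So we may assume that $s\le\|b\|_\infty<1$. Fix $\zeta\in\T$ with $|b(\zeta)|\ge s$.

\smallskip
\noindent\textbf{Step 1: An all-pass symbol.} Put $\varphi_\gamma=\bar w(\bar b-\gamma)$ for $\gamma\in\C$. By Nehari's theorem, $\|\bar b-f\|_\infty<s$ for some $f\in H^\infty$, so $\|H_{\varphi_\gamma}\|<s$ when $\gamma=f(0)$. This norm is continuous and unbounded in $\gamma$, so we can choose $\gamma$ with $\|H_{\varphi_\gamma}\|=s$.

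The operator $H_{\varphi_\gamma}$ has finite rank. It attains its norm at some $x\neq0$ in the orthogonal complement of its kernel. That complement is a finite dimensional model space, so $x$ is rational. Choose $\phi$ with $\phi-\varphi_\gamma\in H^\infty$ and $\|\phi\|_\infty=s$. From
\[
s\|x\|=\|P_-(\phi x)\|\le\|\phi x\|\le s\|x\|,
\]
we get $|\phi|=s$ and $\phi x=H_{\varphi_\gamma}x$. So $\phi/s$ is all-pass. Also $T_\phi x=0$, so its winding number is negative.

Define $v$ by $s\bar v=w\phi$. Then $H_{\bar b}=sH_{\bar v}$, and $\bar v$ has winding number at most $0$. Since $\|H_{\bar v}\|<1$, the operator $T_{\bar v}$ is injective, so the winding number equals $0$. Applying Lemma \ref{l:AAK} to $\bar v$ with a constant $\psi$ leaves $H_{\bar v}$ unchanged. In this way we arrange that $v(\zeta)=b(\zeta)/|b(\zeta)|$.

\smallskip
\noindent\textbf{Step 2: Winding near $\zeta$.} Now apply Lemma \ref{l:AAK} to $v$, with
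\[
\psi=\Big(\frac{r-\bar\zeta w}{1-r\bar\zeta w}\Big)^m,\qquad\text{and set}\qquad b^{(r)}=b+s(v_\psi-v)\in H^\infty .
\]
The Hankel operator with symbol $\overline{b^{(r)}}$ is $sH_{\overline{v_\psi}}$. Since $H_{v_\psi}=H_v$, Lemma \ref{l:vv}, applied to both $v_\psi$ and $v$, gives (ii).

On $\T$, we have $|b^{(r)}|\le|b-sv|+s$. The right side is continuous, does not depend on $r$, and equals $|b(\zeta)|<1$ at $\zeta$. So it is less than $1$ on a fixed arc around $\zeta$. Outside any arc around $\zeta$, we have $\psi\to1$ and hence $b^{(r)}\to b$ uniformly as $r\to1$. This gives (i).
\end{proof}

\subsection{The proof of Theorem \ref{t:inverse}}

\begin{proof}
Let $m_0$ be the number of $\lambda_n$ equal to $1$. Write the distinct values of $\lambda_n$ in $(0,1)$ as $1-s_j^2$, where $0<s_1<s_2<\cdots$, and let $m_j$ be their multiplicities. Put $G(b)=H_{\bar b}^*H_{\bar b}$. We first find $b\in H^\infty$ with $\|b\|_\infty\le1$ such that the nonzero part of $G(b)$ is diagonal, with eigenvalues $s_j^2$ of multiplicity $m_j$.

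Start with $b_0=0$, and obtain $b_j$ from $b_{j-1}$ by applying Proposition \ref{p:step} with $s=s_j$ and $m=m_j$. If there are finitely many $s_j$, we take $b$ to be the last function obtained.

Otherwise, $s_j\to1$, and $\Sigma=\{0,1\}\cup\{s_j^2:j\ge1\}$ is compact. Let $\chi_i$ be a continuous function on $[0,1]$ that equals $1$ at $s_i^2$ and $0$ on the rest of $\Sigma$. We use two elementary facts.
\begin{itemize}
\item If $f_n\to f$ in $H^2$ and $\|f_n\|_\infty\le1$, then $G(f_n)\to G(f)$ strongly. Hence $\chi(G(f_n))\to\chi(G(f))$ strongly for every continuous $\chi$.
\item If projections of finite rank $m$ converge strongly to a projection of rank $m$, then they converge in norm.
\end{itemize}
By taking $r$ close enough to $1$ at each stage, we can therefore arrange that, for suitable constants $c_j$,
\[
\|b_j-b_{j-1}-c_j\|_{H^2}<2^{-j},\qquad\|\chi_i(G(b_j))-\chi_i(G(b_{j-1}))\|<2^{-j}\quad(i<j).
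\]
Then $b_j-b_j(0)$ converges in $H^2$. So a subsequence of $(b_j)$ converges in $H^2$ to some $b$ with $\|b\|_\infty\le1$.

Applying the first fact to $\chi=\operatorname{dist}(\cdot,\Sigma)$ shows that the spectrum of $G(b)$ lies in $\Sigma$. The spectral projection $\chi_i(G(b))$ is a norm limit of projections of rank $m_i$, so it has rank $m_i$. If $1$ were an eigenvalue of $G(b)$, then $|b|=1$ a.e., and $G(b)=I-T_bT_b^*$ would be a projection. This is impossible, since $s_1^2$ is an eigenvalue. So $b$ has the required property.

In both cases, $H_{\bar b}$ is bounded below on the orthogonal complement of its kernel, while $\|H_{\bar b}w^n\|\to0$. So the kernel is nontrivial. By Beurling's theorem, it equals $u_0H^2$ for an inner function $u_0$. Put
\[
u=w^{m_0}u_0,\qquad a=u\bar b .
\]
Then $a\in H^\infty$, $\|a\|_\infty\le1$ and $b=\bar au$, so \eqref{LF} defines an inner function $\theta$.

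We have $K_u=K_{u_0}\oplus u_0K_{w^{m_0}}$. On the first summand, $I-G(b)$ is diagonal with eigenvalues $1-s_j^2$ of multiplicity $m_j$. On the second, which has dimension $m_0$, it is the identity. By Proposition \ref{p:LF}, $C_\theta$ is compact and has the prescribed eigenvalues.
\end{proof}

\subsection{Open questions}
We close with two problems that our arguments do not settle.

(a) For matrix functions, $C_\Theta$ need not be positive under \eqref{N}, and the Schatten class criterion in Theorem \ref{t:ideal} involves five operators.
\begin{center}
\emph{If \eqref{N} holds and $a,g,h\in\mathcal B_{2p}$, must $C_\Theta$ belong to $\mathfrak S_p$?}
\end{center}

(b) Proposition \ref{p:LF} applies whether or not $C_\theta$ is compact, but our construction produces only pure point spectrum.
\begin{center}
\emph{Which noncompact positive contractions occur as the nonzero part of some $C_\theta$?}
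\end{center}

\end{document}
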